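\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\Dh}{D_t^{1/2}}
\newcommand{\dom}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Weak type estimates for parabolic Riesz transforms]{Weak type $(1,1)$ estimates for parabolic Riesz transforms without heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH=\partial_t-\dv A(x,t)\nabla$, where $A$ is real, bounded, uniformly elliptic and measurable in all variables. We prove that the full parabolic Riesz transform of $\cH$, including its nonlocal component $\Dh\cH^{-1/2}$, is of weak type $(1,1)$. This answers a question of Baadi, Egert and Kosmala. The weak type norm is at most $80$ times the $L^2$-norm, and this inequality holds for every generator of a semigroup which is contractive on $L^1$ and $L^2$, over an arbitrary $\sigma$-finite space (Theorem \ref{th0}). In particular, the parabolic Riesz transform of the heat operator obeys one and the same weak type bound in all dimensions and on all Riemannian manifolds (Theorem \ref{th2}). We also treat Dirichlet conditions on arbitrary open subsets of space-time, with arbitrary nonnegative potentials. There we obtain weak type $(1,1)$ and boundedness on $L^p$ in the optimal range $1<p<2$ (Theorem \ref{th3}).

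\medskip
\noindent 2020 \emph{Mathematics Subject Classification}: 42B20, 35K10, 47A60, 26A33.

\medskip
\noindent \emph{Keywords and phrases}: parabolic Riesz transform, half-order time derivative, weak type estimate, dimension-free bound, obstacle problem.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This paper concerns the endpoint $p=1$ for Riesz transforms of parabolic operators. The model case is
\begin{equation}\label{op}
\cH:=\partial_t-w^{-1}\dv\bigl(wA(x,t)\nabla\bigr)\quad\mbox{in }\R^{n+1}=\R^n\times\R,\ n\geq1.
\end{equation}
Here $\nabla$ and $\dv$ act in $x$, and $w=w(x)$ is a Muckenhoupt $A_2$-weight, the main case being $w\equiv1$. The matrix $A$ is real and measurable, not necessarily symmetric, and
\begin{equation}\label{ell}
\Lambda^{-1}|\xi|^2\leq A(x,t)\xi\cdot\xi,\qquad |A(x,t)\xi|\leq\Lambda|\xi|,\qquad \xi\in\R^n.
\end{equation}
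Let $\Dh$ and $H_t$ be the Fourier multipliers in $t$ with symbols $|\tau|^{1/2}$ and $i\sgn\tau$, and put
\begin{equation}\label{grad}
\DD v:=(\nabla v,\ \Dh v,\ H_t\Dh v).
\end{equation}
The operator $\cH$ is defined in $L^2(w\,dxdt)$ through the form
$$\int_{\R^{n+1}}\bigl(A\nabla u\cdot\overline{\nabla v}+H_t\Dh u\,\overline{\Dh v}\bigr)\,w\,dxdt$$
on the space $\mathbb E:=\{v\in L^2:\DD v\in L^2\}$. By the solution of the parabolic Kato problem, $\cH$ is maximal accretive, $\dom(\cH^{1/2})=\mathbb E$, and
\begin{equation}\label{kato}
\|\DD v\|_2\leq K\|\cH^{1/2}v\|_2,\qquad v\in\mathbb E,
\end{equation}
with $K$ depending only on $n$, $\Lambda$ and $[w]_{A_2}$. This is proved in \cite{AEN} for $w\equiv1$ and in \cite{AtEN} in general. The use of the form goes back to \cite{K}, and for $w\equiv 1$ and time-independent coefficients the result is in \cite{N} and \cite[Section 5]{CNS}.

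Thus the parabolic Riesz transform $\DD\cH^{-1/2}$ is bounded on $L^2$. For $w\equiv 1$, Baadi, Egert and Kosmala \cite{BEK} extended this to $L^p$, $1<p\leq2$. Their endpoint result \cite[Theorem 8.5]{BEK} does not cover the time component, and the first open problem in \cite[Section 10]{BEK} asks whether the full transform is of weak type $(1,1)$. We prove that it is. Our argument uses no geometry in the spatial variable, and we therefore formulate it on a general measure space.

\subsection{Notation} Throughout, $X$ is a $\sigma$-finite measure space and $Z:=X\times\R$ carries the product of the measure on $X$ and $dt$. The measure of $E\subset Z$ is written $|E|$, and $\|\cdot\|_p$ is the norm of $L^p=L^p(Z)$. In the case of \eqref{op}, $X=(\R^n,w\,dx)$. Functions are complex valued. Vector valued functions may take values in a Hilbert space or in a Hermitian vector bundle, and $|F|$ is then the pointwise norm. We write
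$$\|F\|_{1,\infty}:=\sup_{\alpha>0}\alpha\,|\{|F|>\alpha\}|.$$
A linear map $\nabla$ from functions to vector valued functions is called \emph{local} if $\nabla v=0$ almost everywhere on $\{v=0\}$. The gradient of Sobolev functions is local. Given a local map $\nabla$, we define $\DD$ by \eqref{grad}.

\subsection{Admissible operators} We call an operator $\cA$ in $L^2$ \emph{admissible} if it is maximal accretive and
\begin{equation}\label{adm}
\|(1+r\cA)^{-1}f\|_1\leq\|f\|_1,\qquad r>0,\ f\in L^1\cap L^2.
\end{equation}
Suppose that $S$ is a linear map from $\dom(\cA)$ to vector valued functions and that, for some $K>0$,
\begin{equation}\label{L2}
\|Sv\|_2\leq K\|\cA v\|_2,\qquad v\in\dom(\cA).
\end{equation}
We then define
\begin{equation}\label{defR}
S\cA^{-1}f:=\lim_{\epsilon\to0}S(\epsilon+\cA)^{-1}f,\qquad f\in L^2.
\end{equation}
The limit exists in $L^2$ by \eqref{L2}, because the contractions $\cA(\epsilon+\cA)^{-1}$ converge strongly. The operator $S\cA^{-1}$ has norm at most $K$ and maps $\cA v$ to $Sv$.

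\subsection{Dirichlet conditions and potentials}\label{dir} Let $\cH$ be as in \eqref{op}--\eqref{ell}. A family $\{G_\lambda\}_{\lambda>0}$ of bounded operators on $L^2$ is a \emph{dominated resolvent} if
\begin{equation}\label{dom}
G_\lambda-G_\mu=(\mu-\lambda)G_\lambda G_\mu,\qquad 0\leq G_\lambda f\leq(\lambda+\cH)^{-1}f\quad\mbox{for }f\geq0.
\end{equation}
We think of $G_\lambda$ as $(\lambda+\cG)^{-1}$ and define, for $\epsilon>0$,
\begin{equation}\label{half}
(\epsilon+\cG)^{-1/2}:=\frac1\pi\int_0^\infty G_{\epsilon+\mu}\,\frac{d\mu}{\sqrt\mu}.
\end{equation}
By the weak maximum principle, \eqref{dom} holds for the variational Dirichlet problem in any cylinder $O\times\R$, with solutions extended by zero.

More generally, let $\Omega\subset\R^{n+1}$ be any open set and let $V\geq0$ be measurable on $\Omega$. Exhaust $\Omega$ by increasing open sets $\Omega_j\Subset\Omega$. Put $V_{j,k}:=\min\{V,k\}$ on $\Omega_j$ and $V_{j,k}:=k$ elsewhere. We define the resolvent of $\cH+V$ in $\Omega$, with Dirichlet conditions, by
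\begin{equation}\label{exh}
G_\lambda:=\lim_{j\to\infty}\lim_{k\to\infty}(\lambda+\cH+V_{j,k})^{-1}.
\end{equation}
These strong limits exist and satisfy \eqref{dom}, see Remark \ref{remexh}.

\subsection{Statement of main results} The first theorem is the general principle, and the other three are its applications.

\begin{theorem}\label{th0}
Let $\cA$ be admissible in $L^2(X\times\R)$ and let $\nabla$ be a local map on $\dom(\cA)$. Assume that $\|\DD v\|_2\leq K\|\cA v\|_2$ for all $v\in\dom(\cA)$. Then, for $f\in L^1\cap L^2$,
\begin{align*}
(i)&\quad\|\DD\cA^{-1}f\|_{1,\infty}\leq80K\|f\|_1,\\
(ii)&\quad\|\DD\cA^{-1}f\|_p\leq\frac{cK}{p-1}\|f\|_p,\qquad1<p\leq2,
\end{align*}
where $c$ is an absolute constant.
\end{theorem}

\begin{theorem}\label{th1}
Let $\cH$ be as in \eqref{op}--\eqref{ell} and let $K$ be the constant in \eqref{kato}. Then, for $f\in L^1\cap L^2$,
$$\|\DD\cH^{-1/2}f\|_{1,\infty}\leq80K\|f\|_1.$$
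Assume in addition that $w\equiv1$. Let $m(D)$ be a Fourier multiplier on $\R^{n+1}$ whose symbol is smooth off the origin and satisfies $m(r\xi,r^2\tau)=rm(\xi,\tau)$ for $r>0$. Then
$$\|m(D)\cH^{-1/2}f\|_{1,\infty}\leq c(n,m)K\|f\|_1.$$
In particular, $(\partial_t-\Delta)^{1/2}\cH^{-1/2}$ is of weak type $(1,1)$.
\end{theorem}

\begin{theorem}\label{th2}
Let $L$ be a nonnegative self-adjoint operator in $L^2(X)$ such that $e^{-sL}$, $s>0$, is contractive in the $L^1$-norm. Let $\nabla$ be a local map on $\dom(L^{1/2})$, possibly zero, with $\|\nabla\phi\|_{L^2(X)}\leq\|L^{1/2}\phi\|_{L^2(X)}$. Then, for $f\in L^1\cap L^2$,
$$\|\DD(\partial_t+L)^{-1/2}f\|_{1,\infty}\leq120\|f\|_1.$$
In particular this holds, with the usual gradient, for the heat operator on $\R^n$ for every $n$, and on every Riemannian manifold with Dirichlet or Neumann conditions.
\end{theorem}

\begin{theorem}\label{th3}
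Let $\cH$ be as in \eqref{op}--\eqref{ell} with $w\equiv1$, and let $K$ be the constant in \eqref{kato}. Let $\{G_\lambda\}$ be a dominated resolvent, for instance the one in \eqref{exh}. Let $\epsilon>0$, $f\in L^1\cap L^2$ and $u:=(\epsilon+\cG)^{-1/2}f$. Then the distribution $\DD u$ is a function on $\R^{n+1}$, and
\begin{align*}
(i)&\quad\|\DD u\|_{1,\infty}\leq160K\|f\|_1,\\
(ii)&\quad\|\DD u\|_p\leq c_pK\|f\|_p,\qquad1<p<2,
\end{align*}
where $c_p$ depends only on $p$. The estimate $(ii)$ fails for every $p\geq2$, already for the heat operator in $\Omega=\{t<0\}$.
\end{theorem}

\begin{remark}
The $L^2$-estimate \eqref{kato} is an input, and we do not claim that $K$ is independent of $n$ for general $A$. The counterexample in Theorem \ref{th3} uses a domain which is not invariant under time translations. We do not decide the case $p=2$ for arbitrary cylinders $O\times\R$.
\end{remark}

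For the heat operator on $\R^n$, weak type $(1,1)$ with a constant depending on $n$ belongs to parabolic Calder\'on--Zygmund theory \cite{FR}. For elliptic operators on rough domains and on manifolds, the classical endpoint arguments \cite{DM}, \cite{CD} combine heat kernel bounds with doubling. Parabolic square root estimates on cylinders were obtained in \cite{O} under regularity assumptions in time. The closest earlier work is \cite{BEK}, where weighted results for $p\leq2$ are also announced. To our knowledge the weak type estimates for the nonlocal operators in Theorems \ref{th0}--\ref{th2} are new, as is Theorem \ref{th3}.

We replace the Calder\'on--Zygmund decomposition by the solution of an obstacle problem. This decomposition is a form of partial balayage \cite{GS}, and its $L^1$-estimate is of Brezis--Strauss type \cite{BS}. As far as we know, its use for Riesz transforms is due to Ouyang, Spector and Stockdale \cite{OSS}, in their work on Stein's question \cite{S2} about the Euclidean Riesz transform. For a local numerator such as $\nabla$ their argument is all that is needed, and we claim no novelty for that part. In the proof of Theorem \ref{th3} we use a factorization which Dziuba\'nski \cite{D} used for Schr\"odinger operators. There the factor is bounded on $L^1$ and on $L^2$. Here it need not be bounded on $L^2$, and we use complex powers instead.

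\subsection{Proofs and organization of the paper} The obstacle problem at height $\lambda$ gives, roughly, $f=g+\cA u$, where $|g|\leq\lambda$ and $u$ vanishes outside a set of measure $\|f\|_1/\lambda$. The function $\nabla u$ vanishes outside the same set. The function $\Dh u$ does not, and $\|f\|_1$ gives no control of its $L^2$-norm.

To overcome this we solve the obstacle problem at all heights $4^j\lambda$ and write $u$ as the sum of the successive differences $v_j$. The energy of $v_j$ grows at most like $4^j$, while the measure of $\{v_j\neq0\}$ decays like $4^{-j}$. We can therefore afford to enlarge this set by a factor $2^j$ along the time lines. Outside the enlarged set, a one-dimensional Poincar\'e inequality shows that the $L^1$-norm of $\Dh v_j$ is $O(2^{-j/2})$, which is summable.

Section \ref{sec2} collects preliminary facts. Section \ref{sec3} contains the decomposition and the summation over heights, and Section \ref{sec4} contains the estimates outside the enlarged sets. Theorems \ref{th0}--\ref{th2} are proved in Section \ref{sec5} and Theorem \ref{th3} in Section \ref{sec6}.

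\section{Preliminaries}\label{sec2}

We use without comment that bounds for $\|\cdot\|_1$ and $\|\cdot\|_{1,\infty}$ are preserved under convergence in $L^p$. This follows from Fatou's lemma along an almost everywhere convergent subsequence.

\subsection{Contractivity}

\begin{lemma}\label{sub}
Let $\cH$ be maximal accretive. Then $\cH$ is admissible if and only if $e^{-s\cH}$ is contractive in the $L^1$-norm for all $s>0$. In this case $(\epsilon+\cH)^{1/2}$ is admissible for every $\epsilon\geq0$.
\end{lemma}

\begin{proof}
The equivalence follows from the formulas
$$e^{-s\cH}=\lim_{k\to\infty}\Bigl(1+\frac sk\cH\Bigr)^{-k},\qquad(1+r\cH)^{-1}=\int_0^\infty e^{-s}e^{-rs\cH}\,ds.$$
The square root is maximal accretive, and
$$e^{-r(\epsilon+\cH)^{1/2}}=\int_0^\infty\frac{re^{-r^2/4s}}{2\sqrt\pi\,s^{3/2}}\,e^{-\epsilon s}e^{-s\cH}\,ds.$$
The first factor of the integrand is a probability density in $s$, so this semigroup is contractive in the $L^1$-norm.
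\end{proof}

\begin{lemma}\label{markov}
Let $\cH$ be as in \eqref{op}--\eqref{ell} and let $r>0$. Then $(1+r\cH)^{-1}$ preserves positivity and is contractive in the $L^p$-norm for $1\leq p\leq\infty$.
\end{lemma}

\begin{proof}
This is standard, and we recall the argument. Let $W$ be the Sobolev space $W^{1,2}(\R^n,w\,dx)$. Let $f\in L^1\cap L^2$ be real and $u:=(1+r\cH)^{-1}f$. Then $u$ is real, $u\in L^2(\R;W)$, and the equation gives $\partial_tu\in L^2(\R;W^*)$.

Put $\phi(s):=\min\{s^+/\delta,1\}$ with $\delta>0$. If $u_k$ is a mollification of $u$ in $t$, then $\int\partial_tu_k\,\phi(u_k)=0$, since the integrand is the time derivative of an integrable function. Moreover $\partial_tu_k\to\partial_tu$ in $L^2(\R;W^*)$ and $\phi(u_k)\to\phi(u)$ weakly in $L^2(\R;W)$. Hence $\langle\partial_tu,\phi(u)\rangle=0$. Testing the equation with $\phi(u)$ and using \eqref{ell}, we get
$$\int u\,\phi(u)\leq\int f\phi(u)\leq\|f^+\|_1.$$
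Letting $\delta\to0$ gives $\|u^+\|_1\leq\|f^+\|_1$. This proves positivity and $L^1$-contractivity. After reversing time the same argument applies to $\cH^*$, and the lemma follows by duality and interpolation.
\end{proof}

\begin{remark}\label{remexh}
If $0\leq U\leq k$ is a measurable function and $R:=(\lambda+k+\cH)^{-1}$, then
$$(\lambda+\cH+U)^{-1}=\sum_{i\geq0}\bigl(R(k-U)\bigr)^iR.$$
By Lemma \ref{markov} this operator is positive and decreases as $U$ increases. On nonnegative functions the inner limit in \eqref{exh} is therefore decreasing, the outer limit is increasing, and all terms are bounded by $(\lambda+\cH)^{-1}$. Hence both limits exist strongly, and \eqref{dom} passes to the limit.
\end{remark}

\subsection{Half-order derivatives on the line} For an interval $I$ we write
$$[v]_I^2:=\int_I\int_I\frac{|v(t)-v(s)|^2}{|t-s|^2}\,dsdt.$$
Let $v\in H^{1/2}(\R)$. By Plancherel's theorem,
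\begin{equation}\label{gag}
[v]_\R^2=2\pi\|\Dh v\|_{L^2(\R)}^2.
\end{equation}
Since $\int_0^\infty(1-\cos h)h^{-3/2}dh=\int_0^\infty h^{-3/2}\sin h\,dh=\sqrt{2\pi}$, the same theorem gives
$$\Dh v(t)=\lim_{\delta\to0}\frac1{2\sqrt{2\pi}}\int_{|h|>\delta}\frac{v(t)-v(t-h)}{|h|^{3/2}}\,dh$$
in $L^2(\R)$. The same formula, with a factor $\sgn h$ in the integrand, holds for $H_t\Dh v$. Consequently, for almost every $t$ with $v(t)=0$,
\begin{equation}\label{off}
\max\bigl\{|\Dh v(t)|,|H_t\Dh v(t)|\bigr\}\leq\frac1{2\sqrt{2\pi}}\int_\R\frac{|v(s)|}{|t-s|^{3/2}}\,ds.
\end{equation}

\subsection{Imaginary powers} In Section \ref{sec6} we need the following consequence of the transference principle, see \cite{CW} and \cite{HP}. Let $1<q<\infty$, and let $\cB$ be an invertible operator such that $-\cB$ generates a strongly continuous semigroup of positive contractions on $L^q$. Then $\cB$ has a bounded $H^\infty$-calculus on every sector $\{|\arg z|<\vartheta\}$ with $\pi/2<\vartheta<\pi$, with a bound depending only on $q$ and $\vartheta$. In particular,
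\begin{equation}\label{bip}
\|\cB^{iy}\|_{q\to q}\leq c_qe^{\pi|y|},\qquad y\in\R.
\end{equation}

\section{The obstacle decomposition and extrapolation to weak $L^1$}\label{sec3}

\begin{lemma}\label{dec}
Let $\cA$ be admissible, let $\epsilon,\lambda>0$, and let $f\in L^1\cap L^2$. Then there exist $u\in\dom(\cA)$ and $g\in L^2$ such that
\begin{equation}\label{deceq}
f=(\epsilon+\cA)u+g,\qquad\|g\|_2^2\leq\lambda\|f\|_1,\qquad|\{u\neq0\}|\leq\frac{\|f\|_1}\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Put $\cB:=\epsilon+\cA$. Given $\delta>0$, let $M:=\lambda/\delta$ and let $\Pi_\delta$ be the nearest point projection of $\mathbb C$ onto $\{|z|\leq\delta\}$. The map $z\mapsto z-\Pi_\delta z$ is $1$-Lipschitz and vanishes at $0$. The operator $(M+\cB)^{-1}$ has norm at most $(M+\epsilon)^{-1}$ in both $L^1$ and $L^2$. Hence
$$u\mapsto(M+\cB)^{-1}\bigl(f+M(u-\Pi_\delta u)\bigr)$$
is a strict contraction of $L^1\cap L^2$. Let $u_\delta\in\dom(\cA)$ be its fixed point, and set
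$$g_\delta:=M\Pi_\delta u_\delta,\qquad y_\delta:=u_\delta-\Pi_\delta u_\delta.$$
Then $\cB u_\delta+g_\delta=f$, and pointwise
\begin{equation}\label{pw}
|g_\delta|\leq\lambda,\qquad g_\delta\overline{y_\delta}=\lambda|y_\delta|,\qquad M|y_\delta|=M|u_\delta|-|g_\delta|.
\end{equation}
Taking $L^1$-norms in the fixed point equation, we obtain
$$(M+\epsilon)\|u_\delta\|_1\leq\|f\|_1+M\|u_\delta\|_1-\|g_\delta\|_1.$$
Thus $\|g_\delta\|_1\leq\|f\|_1$, and $\|g_\delta\|_2^2\leq\lambda\|f\|_1$.

We now let $\delta\to0$. The first two relations in \eqref{pw} imply
$$\re\bigl((g_\delta-g_\eta)\overline{(y_\delta-y_\eta)}\bigr)\geq0.$$
Also $u_\delta=y_\delta+\delta g_\delta/\lambda$ and $\cB(u_\delta-u_\eta)=-(g_\delta-g_\eta)$. By accretivity,
\begin{align*}
\epsilon\|u_\delta-u_\eta\|_2^2&\leq-\re\langle g_\delta-g_\eta,u_\delta-u_\eta\rangle\\
&\leq\lambda^{-1}\|g_\delta-g_\eta\|_2\|\delta g_\delta-\eta g_\eta\|_2\leq2(\delta+\eta)\|f\|_1.
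\end{align*}
So $u_\delta$ converges in $L^2$ to some $u$. Along a sequence, $u_\delta\to u$ almost everywhere and $g_\delta\to g$ weakly in $L^2$, with $\|g\|_2^2\leq\lambda\|f\|_1$. The graph of $\cB$ is weakly closed, so $u\in\dom(\cA)$ and $\cB u+g=f$. Finally, $|g_\delta|\to\lambda$ almost everywhere on $\{u\neq0\}$ along this sequence. Fatou's lemma gives $\lambda|\{u\neq0\}|\leq\|f\|_1$.
\end{proof}

The next lemma is the main step. It shows that locality of $S$ can be replaced by an arbitrarily small power gain in a tail estimate.

\begin{lemma}\label{ext}
Let $\cA$ be admissible and let $S$ satisfy \eqref{L2}. Assume that there are constants $c_1,c_2,\gamma>0$ with the following property. If $v\in\dom(\cA)$, $E:=\{v\neq0\}$ has finite measure, and $\rho\geq1$, then there is a measurable set $E^*$ with
\begin{equation}\label{tail}
|E^*|\leq c_1\rho|E|,\qquad\int_{Z\setminus E^*}|Sv|\leq c_2\rho^{-\gamma}|E|^{1/2}K\|\cA v\|_2.
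\end{equation}
Then, for $f\in L^1\cap L^2$,
\begin{equation}\label{extc}
\|S\cA^{-1}f\|_{1,\infty}\leq\Bigl(4+\frac{5c_1}2+\frac{3\sqrt5\,c_2}{1-2^{-\gamma}}\Bigr)K\|f\|_1.
\end{equation}
\end{lemma}

\begin{proof}
By truncation and homogeneity we may assume that $f$ is bounded and $\|f\|_1=1$. By \eqref{defR} it suffices to estimate $S\cB^{-1}f$, where $\cB:=\epsilon+\cA$ and $\epsilon>0$. Accretivity gives $\|\cA v\|_2\leq\|\cB v\|_2$.

Fix $\alpha>0$. Put $\lambda_j:=4^j\alpha/K$ and choose $J\geq1$ with $\lambda_J\geq\|f\|_\infty$. For $0\leq j<J$ let $(u_j,g_j)$ be given by Lemma \ref{dec} at height $\lambda_j$. Put $u_J:=0$ and $g_J:=f$. This pair satisfies \eqref{deceq} at height $\lambda_J$. With $v_j:=u_j-u_{j+1}$ we have
\begin{equation}\label{tele}
\cB^{-1}f=\cB^{-1}g_0+u_0,\qquad u_0=\sum_{j=0}^{J-1}v_j,\qquad\cB v_j=g_{j+1}-g_j.
\end{equation}
Let $E_j:=\{v_j\neq0\}$. By \eqref{deceq},
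$$|E_j|\leq\frac1{\lambda_j}+\frac1{\lambda_{j+1}}=\frac5{4\lambda_j},\qquad\|\cA v_j\|_2\leq\lambda_j^{1/2}+\lambda_{j+1}^{1/2}=3\lambda_j^{1/2}.$$
In particular $|E_j|^{1/2}\|\cA v_j\|_2\leq3\sqrt5/2$ for every $j$.

Apply \eqref{tail} to $v_j$ with $\rho=2^j$, and let $F$ be the union of the resulting sets $E_j^*$. Then
$$|F|\leq\sum_{j\geq0}c_12^j\frac5{4\lambda_j}=\frac{5c_1}2\,\frac K\alpha,$$
and
$$\int_{Z\setminus F}|Su_0|\leq\sum_{j=0}^{J-1}\int_{Z\setminus E_j^*}|Sv_j|\leq\frac{3\sqrt5}2\,\frac{c_2K}{1-2^{-\gamma}}.$$
Furthermore $\|S\cB^{-1}g_0\|_2^2\leq K^2\|g_0\|_2^2\leq K\alpha$. By \eqref{tele} and Chebyshev's inequality,
$$|\{|S\cB^{-1}f|>\alpha\}|\leq\frac4{\alpha^2}\|S\cB^{-1}g_0\|_2^2+|F|+\frac2\alpha\int_{Z\setminus F}|Su_0|.$$
Inserting the three bounds gives \eqref{extc}.
\end{proof}

\section{Tail estimates for nonlocal derivatives}\label{sec4}

The two lemmas of this section do not involve any equation. The first uses only the time variable, which is why its constants do not depend on $X$. The Poincar\'e inequality \eqref{poin} is obtained by a familiar argument, compare \cite[Section 6]{DPV}.

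\begin{lemma}\label{time}
Let $v,\Dh v\in L^2(Z)$, assume that $E:=\{v\neq0\}$ has finite measure, and let $\rho\geq1$. Then there is a measurable set $E^*$, containing $E$ up to a null set, such that $|E^*|\leq12\rho|E|$ and
$$\int_{Z\setminus E^*}\max\bigl\{|\Dh v|,|H_t\Dh v|\bigr\}\leq2\rho^{-1/2}|E|^{1/2}\|\Dh v\|_2.$$
\end{lemma}

\begin{proof}
Put $\theta:=1/(4\rho)\leq1/4$. We first treat the case $Z=\R$. Let $\mathcal I$ be the family of maximal dyadic intervals $I$ with $e_I:=|E\cap I|>\theta|I|$. These intervals are disjoint and cover $E$ up to a null set. By maximality, $e_I\leq2\theta|I|\leq|I|/2$. We set $E^*:=\bigcup_{I\in\mathcal I}3I$, so that $|E^*|\leq3|E|/\theta=12\rho|E|$.

Fix $I\in\mathcal I$ and $t\in I$. There is an interval of length $2e_I$ which contains $t$ and is contained in $I$. At least half of it lies outside $E$. Hence
$$\int_{I\setminus E}\frac{ds}{|t-s|^2}\geq\frac{e_I}{(2e_I)^2}=\frac1{4e_I}.$$
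Since $v$ vanishes outside $E$,
\begin{equation}\label{poin}
[v]_I^2\geq2\int_{E\cap I}|v(t)|^2\int_{I\setminus E}\frac{ds}{|t-s|^2}\,dt\geq\frac1{2e_I}\int_I|v|^2.
\end{equation}
By the Cauchy--Schwarz inequality and $e_I\leq2\theta|I|$,
$$\int_I|v|\leq\sqrt2\,e_I[v]_I\leq2\theta^{1/2}|I|^{1/2}e_I^{1/2}[v]_I.$$
For $s\in I$ we have $\int_{\R\setminus3I}|t-s|^{-3/2}dt\leq4|I|^{-1/2}$. Therefore
\begin{align*}
\int_{\R\setminus E^*}\int_\R\frac{|v(s)|}{|t-s|^{3/2}}\,dsdt
&\leq4\sum_{I\in\mathcal I}|I|^{-1/2}\int_I|v|\\
&\leq8\theta^{1/2}\sum_{I\in\mathcal I}e_I^{1/2}[v]_I\leq8\theta^{1/2}|E|^{1/2}[v]_\R.
\end{align*}
Together with \eqref{off} and \eqref{gag}, this gives the claimed estimate with the constant $4\theta^{1/2}=2\rho^{-1/2}$.

In the general case let $E_x:=\{t:(x,t)\in E\}$ and define
$$E^*:=\bigcup_{I\ \mathrm{dyadic}}\{x\in X:|E_x\cap I|>\theta|I|\}\times3I.$$
This is a countable union of measurable sets. For almost every $x$ we have $v(x,\cdot)\in H^{1/2}(\R)$ and $|E_x|<\infty$. For such $x$ the section of $E^*$ is the set constructed above, because $I\subset I'$ implies $3I\subset3I'$. It remains to integrate the one-dimensional estimates over $X$ and to use the Cauchy--Schwarz inequality.
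\end{proof}

\begin{lemma}\label{mult}
Let $Z=\R^{n+1}$ with Lebesgue measure and let $m$ be as in Theorem \ref{th1}. Let $v\in\mathbb E$, assume that $E:=\{v\neq0\}$ has finite measure, and let $\rho\geq1$. Then there is a measurable set $E^*$ such that, with $c=c(n,m)$,
$$|E^*|\leq c\rho|E|,\qquad\int_{Z\setminus E^*}|m(D)v|\leq c\rho^{-1/(n+2)}|E|^{1/2}\|\DD v\|_2.$$
\end{lemma}

\begin{proof}
Write $\|(x,t)\|:=|x|+|t|^{1/2}$. Using a smooth partition of unity adapted to dyadic parabolic annuli, write $m=\sum_{i\in\mathbb Z}m_i$. The kernel of $m_i(D)$ is $k_i(x,t)=2^{i(n+3)}k_0(2^ix,4^it)$, where $k_0$ is a Schwartz function. Hence $\sum_i|k_i(z)|\leq c\|z\|^{-n-3}$. As $\sum_im_i(D)v$ converges to $m(D)v$ in $L^2$, we have almost everywhere
\begin{equation}\label{off2}
|m(D)v(z)|\leq c\int_{\R^{n+1}}\frac{|v(z')|}{\|z-z'\|^{n+3}}\,dz'.
\end{equation}

Consider dyadic parabolic cubes $Q=Q'\times I$, where $Q'$ has side length $\ell_Q$ and $|I|=\ell_Q^2$. Let $\mathcal Q$ consist of the maximal ones with $|E\cap Q|>2^{-n-3}|Q|$. They are disjoint, they cover $E$ up to a null set, and $\sum_{Q\in\mathcal Q}|Q|\leq2^{n+3}|E|$. By maximality, $v$ vanishes on at least half of each $Q\in\mathcal Q$. Put
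$$\mathcal E_Q:=\int_Q|\nabla v|^2+\int_{Q'}[v(x,\cdot)]_I^2\,dx.$$
Then $\sum_{Q\in\mathcal Q}\mathcal E_Q\leq c\|\DD v\|_2^2$ by \eqref{gag}. Let subscripts denote averages. Combining the Poincar\'e inequality on $Q'$ with the elementary inequality $\int_I|\phi-\phi_I|^2\leq|I|[\phi]_I^2$, we get
$$\int_Q|v|^2\leq c\int_Q|v-v_Q|^2\leq c\ell_Q^2\mathcal E_Q,\qquad Q\in\mathcal Q.$$

Let $R:=\rho^{1/(n+2)}$ and let $E^*$ be the union of the parabolic $R\ell_Q$-neighborhoods of the cubes $Q\in\mathcal Q$. Then $|E^*|\leq c\rho|E|$. Since $\int_{\|z\|\geq r}\|z\|^{-n-3}dz=c/r$, \eqref{off2} gives
$$\int_{Z\setminus E^*}|m(D)v|\leq\frac cR\sum_{Q\in\mathcal Q}\frac1{\ell_Q}\int_Q|v|\leq\frac cR\sum_{Q\in\mathcal Q}|Q|^{1/2}\mathcal E_Q^{1/2}.$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th0}, Theorem \ref{th1} and Theorem \ref{th2}}\label{sec5}

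\subsection{Proof of Theorem \ref{th0}} We verify \eqref{tail} for $S=\DD$. Let $v$, $E$ and $\rho$ be as in Lemma \ref{ext}, and take $E^*$ from Lemma \ref{time}. By locality, $\nabla v=0$ almost everywhere outside $E^*$. Since $H_t$ is an isometry, $\sqrt2\|\Dh v\|_2\leq\|\DD v\|_2$. Hence
$$\int_{Z\setminus E^*}|\DD v|\leq2\sqrt2\,\rho^{-1/2}|E|^{1/2}\|\Dh v\|_2\leq2\rho^{-1/2}|E|^{1/2}K\|\cA v\|_2.$$
So Lemma \ref{ext} applies with $c_1=12$, $c_2=2$ and $\gamma=1/2$. The constant in \eqref{extc} is
$$4+30+\frac{6\sqrt5}{1-2^{-1/2}}<80,$$
which proves $(i)$. For $1<p\leq3/2$, $(ii)$ follows from $(i)$ and the $L^2$-bound by the Marcinkiewicz theorem. For $3/2<p<2$ it then follows from the Riesz--Thorin theorem. \qed

\subsection{Proof of Theorem \ref{th1}} The operator $\cA:=\cH^{1/2}$ is admissible by Lemma \ref{markov} and Lemma \ref{sub}. Since $w\in A_2$, every $v\in\mathbb E$ satisfies $v(\cdot,t)\in W^{1,1}_{\rm loc}(\R^n)$ for almost every $t$, so $\nabla$ is local on $\mathbb E$. The first estimate now follows from \eqref{kato} and Theorem \ref{th0}.

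Let $w\equiv1$. By Plancherel's theorem and \eqref{kato},
$$\|m(D)v\|_2\leq c\|\DD v\|_2\leq cK\|\cA v\|_2.$$
Lemma \ref{mult} gives \eqref{tail} for $S=m(D)$ with $\gamma=1/(n+2)$, and the second estimate follows from Lemma \ref{ext}. \qed

\subsection{Proof of Theorem \ref{th2}} Here $\cH:=\partial_t+L$ is the normal operator given by the joint spectral theorem for $-i\partial_t$ and $L$. It corresponds to the function $i\tau+\xi$ on $\R\times[0,\infty)$ and is therefore maximal accretive. Its semigroup is
$$(e^{-s\cH}f)(\cdot,t)=e^{-sL}f(\cdot,t-s),$$
which is contractive in the $L^1$-norm. By Lemma \ref{sub}, $\cH^{1/2}$ is admissible.

Let $v\in\dom(\cH^{1/2})$ and let $\nu$ be its joint spectral measure. Then $v\in L^2(\R;\dom(L^{1/2}))$. So $\nabla$, applied for each fixed $t$, is local on $\dom(\cH^{1/2})$. Moreover,
$$\|\DD v\|_2^2\leq\int(\xi+2|\tau|)\,d\nu\leq\sqrt5\int|i\tau+\xi|\,d\nu=\sqrt5\,\|\cH^{1/2}v\|_2^2.$$
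Theorem \ref{th0} applies with $K=5^{1/4}<3/2$, and this proves the estimate. On a Riemannian manifold, the Dirichlet and the Neumann Laplacian are associated with Dirichlet forms $\int|\nabla\phi|^2$. They therefore satisfy the hypotheses. \qed

\section{Proof of Theorem \ref{th3}}\label{sec6}

In this section $w\equiv1$. By Lemma \ref{markov} and \eqref{dom}, $\lambda(\lambda+\cH)^{-1}$ and $\lambda G_\lambda$ extend to positive contractions on $L^p$ for $1\leq p<\infty$. In particular $(\epsilon+\cH)^{-1/2}$ and $(\epsilon+\cG)^{-1/2}$ are bounded on these spaces. The following lemma reduces the estimates for $\cG$ to those for $\cH$.

\begin{lemma}\label{fact}
Let $1<p<2$, $\epsilon>0$ and $f\in L^1\cap L^2$. Then there exists $F\in L^1\cap L^p$ such that
$$(\epsilon+\cG)^{-1/2}f=(\epsilon+\cH)^{-1/2}F,\qquad\|F\|_1\leq2\|f\|_1,\qquad\|F\|_p\leq c_p\|f\|_p,$$
where $c_p$ depends only on $p$.
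\end{lemma}

\begin{proof}
We work with the Yosida approximations
$$\cH_k:=k-k^2(k+\cH)^{-1},\qquad\cG_k:=k-k^2G_k.$$
Fix $k$ and put $\cB_0:=\epsilon+\cH_k$ and $\cB_1:=\epsilon+\cG_k$. These operators are bounded on $L^q$ for $1\leq q<\infty$. Let $T_s:=e^{-s\cB_0}$ and $U_s:=e^{-s\cB_1}$. Expanding the exponentials of $sk^2(k+\cH)^{-1}$ and $sk^2G_k$ in power series, and using \eqref{dom}, we find
\begin{equation}\label{semi}
0\leq U_s\leq T_s,\qquad\|T_s\|_{q\to q}\leq e^{-\epsilon s}.
\end{equation}
Here the order is that of positivity preserving operators. The spectra of $\cB_0$ and $\cB_1$ are thus compact subsets of $\{\re z\geq\epsilon\}$. Hence
$$\Phi(z):=\cB_0^z\cB_1^{-z}$$
is an entire family of bounded operators on each $L^q$, of at most exponential growth in vertical strips. By \eqref{bip},
\begin{equation}\label{line0}
\|\Phi(iy)\|_{q\to q}\leq c_q^2e^{2\pi|y|},\qquad1<q<\infty.
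\end{equation}

We next bound $\Phi(z)$ on $L^1$ for $z=\sigma+iy$ with $0<\sigma<1$. For $\cB=\cB_0$ or $\cB_1$,
$$\cB^z=\frac z{\Gamma(1-z)}\int_0^\infty(I-e^{-r\cB})\frac{dr}{r^{1+z}},\qquad\cB^{-z}=\frac1{\Gamma(z)}\int_0^\infty e^{-s\cB}\frac{ds}{s^{1-z}}.$$
It follows that $P(z):=I-\Phi(z)=(\cB_1^z-\cB_0^z)\cB_1^{-z}$ is given by the norm convergent integral
$$P(z)=\frac{z\sin\pi z}\pi\int_0^\infty\int_0^\infty(T_r-U_r)U_s\,\frac{dr}{r^{1+z}}\frac{ds}{s^{1-z}}.$$
By \eqref{semi}, $P(\sigma)$ is a positive operator, and pointwise
$$|P(z)h|\leq\frac{|z\sin\pi z|}{\sigma\sin\pi\sigma}\,P(\sigma)|h|.$$
Let $0\leq h\in L^1$ and $v:=\cB_1^{-\sigma}h\geq0$. Then $\int(v-T_rv)\geq0$ for all $r$, and so $\int\cB_0^\sigma v\geq0$. Therefore
$$\|P(\sigma)h\|_1=\int h-\int\cB_0^\sigma v\leq\|h\|_1.$$
We conclude that
\begin{equation}\label{line1}
\|\Phi(z)\|_{1\to1}\leq1+\frac{|z\sin\pi z|}{\sigma\sin\pi\sigma}.
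\end{equation}
In particular $\|\Phi(1/2)\|_{1\to1}\leq2$.

Now choose $\sigma\in(p/2,1)$ and put $\vartheta:=1/(2\sigma)$, so that $0<\vartheta<1/p$. Define $q\in(1,\infty)$ by $1/p=\vartheta+(1-\vartheta)/q$. We apply Stein's interpolation theorem \cite{S1} on the strip $0\leq\re z\leq\sigma$, using \eqref{line0} and \eqref{line1}. Since $\vartheta\sigma=1/2$, it gives $\|\Phi(1/2)\|_{p\to p}\leq c_p$, where $c_p$ depends only on $p$. Thus $F_k:=\Phi(1/2)f$ satisfies
\begin{equation}\label{Fk}
(\epsilon+\cG_k)^{-1/2}f=(\epsilon+\cH_k)^{-1/2}F_k,
\end{equation}
together with $\|F_k\|_1\leq2\|f\|_1$ and $\|F_k\|_p\leq c_p\|f\|_p$.

It remains to let $k\to\infty$. The resolvent identity in \eqref{dom} gives
$$(\lambda+\cG_k)^{-1}=\frac1{\lambda+k}+\frac{k^2}{(\lambda+k)^2}\,G_{\lambda k/(\lambda+k)}.$$
This operator has norm at most $1/\lambda$ on $L^p$. It converges to $G_\lambda$ in norm, because the resolvent identity makes $\lambda\mapsto G_\lambda$ norm continuous. By \eqref{half} and dominated convergence, $(\epsilon+\cG_k)^{-1/2}\to(\epsilon+\cG)^{-1/2}$ in operator norm on $L^p$. The same holds with $\cH$ in place of $\cG$. A subsequence of $F_k$ converges weakly in $L^p$ to a function $F$, which inherits both norm bounds. Passing to the limit in \eqref{Fk} proves the lemma.
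\end{proof}

\subsection{Proof of $(i)$ and $(ii)$} The operator $\cA:=(\epsilon+\cH)^{1/2}$ is admissible and has domain $\mathbb E$. Since $|z/(\epsilon+z)|\leq1$ for $\re z\geq0$, von Neumann's inequality for maximal accretive operators gives $\|\cH^{1/2}v\|_2\leq\|\cA v\|_2$. So Theorem \ref{th0} applies to $\cA$, with the constant $K$ of \eqref{kato}.

Fix $1<p<2$ and let $F$ be as in Lemma \ref{fact}. Put $F^i:=F1_{\{|F|\leq i\}}\in L^1\cap L^2$ and $u^i:=\cA^{-1}F^i$. Then $F^i\to F$ and $u^i\to u$ in $L^p$. By Theorem \ref{th0} $(ii)$, $\DD u^i$ is a Cauchy sequence in $L^p$. Its limit is the distribution $\DD u$, since $\DD\phi\in L^{p'}$ for every test function $\phi$. Letting $i\to\infty$ in the estimates of Theorem \ref{th0}, we obtain
$$\|\DD u\|_{1,\infty}\leq80K\|F\|_1,\qquad\|\DD u\|_p\leq\frac{cK}{p-1}\|F\|_p.$$
Now $(i)$ and $(ii)$ follow from the bounds in Lemma \ref{fact}.

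\subsection{Sharpness of the range} Let $\cH=\partial_t-\Delta$ and $\Omega=\{t<0\}$. The values of $(\lambda+\cH)^{-1}f$ in $\Omega$ depend only on the values of $f$ in $\Omega$. The Dirichlet resolvent of $\Omega$ is therefore $G_\lambda=1_\Omega(\lambda+\cH)^{-1}$, and it satisfies \eqref{dom}.

Let $\phi(x,t):=e^{-|x|^2-t^2}$ and $f:=(\epsilon+\cH)^{1/2}\phi$, which is a Schwartz function. Then $u=1_\Omega\phi$. For $t<0$, the integral formula for $\Dh$ gives
$$\Dh u(x,t)=\Dh\phi(x,t)+\frac1{2\sqrt{2\pi}}\int_0^\infty\frac{\phi(x,s)}{(s-t)^{3/2}}\,ds.$$
The first term is bounded. The second is at least $c|t|^{-1/2}$, with $c>0$, for $|x|<1$ and $-1<t<0$. Hence $\Dh u\notin L^p(\Omega)$ for every $p\geq2$. This completes the proof of Theorem \ref{th3}. \qed

\end{document}
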